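\documentclass[aps,pre,onecolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{Topographical versus Random Maps in Large Spatial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cortical modules are often joined by topographical maps. Simulations of small networks by Costa and Diambra suggested that such maps give shorter paths than random maps when the connections run one way, and usually longer paths when they run both ways. The present work settles this comparison for large short-range modules of side $L$. With a topographical map, the shortest path exceeds the straight line by at least a fixed fraction of $L$. With $M\to\infty$ random connections running one way, the detour is $LM^{-1/4}$ times a Weibull variable. With connections running both ways, it is $(C_*+o(1))LM^{-2/5}(\ln M)^{8/5}$ for an explicit constant $C_*$, and the shortest path changes module $(3/20+o(1))\ln M$ times. Random maps therefore win for both directionalities, even with a vanishing fraction of the wire. For sparse random modules coupled both ways the order is reversed, and topographical maps are proved to shorten paths by a constant factor.
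\end{abstract}

\maketitle

\section{Introduction}

Many projections between cortical areas send neighboring cells to neighboring targets. Such topographical maps save wire \cite{CK}. The cortex also contains long projections, whose cost has been attributed to the need for short processing paths \cite{KH}. It is thus natural to ask whether a topographical map also shortens the distance that a signal has to travel.

Costa and Diambra \cite{CD} posed this question for two planar networks joined by topographical or random inter-modular connections (IMC), with every edge weighted by its Euclidean length. They simulated modules of 328 nodes. The type of map mattered for two of their four architectures, the short-range (SHR) and the random (RAN). For both, topographical IMC gave shorter paths in the unidirectional case. In the bidirectional case random IMC did better, except for RAN modules with low connectivity and weak coupling.

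The closest mathematical and numerical results fall into three groups.

\emph{Short edges only:} In many networks on random points, the route length is asymptotically a constant times the Euclidean distance \cite{Aldous,Hirsch}. The fluctuations around this law have been studied numerically \cite{KBD}.

\emph{Long edges only:} Frieze and Pegden \cite{FP} proved that in an Erd\H{o}s--R\'enyi graph on $N$ random points of a square, shortest paths become straight when the mean degree is much larger than $\ln^2N$. For bounded mean degree and independent edge weights, typical distances are logarithmic and are governed by a branching process \cite{BHH}.

\emph{Both kinds of edges:} Small-world theory usually gives a shortcut unit or zero length \cite{WS,BR}. Euclidean path lengths have been simulated for networks with shortcuts \cite{HM} and for coupled planar layers \cite{MB}. Aldous and Kendall \cite{AK} obtained nearly logarithmic detours by adding random lines, but their lines can be entered at every crossing, whereas an IMC can be entered only at its origin.

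To our knowledge, not even the order of the detour has been determined for a short-range network with random long edges. The present work gives its exponents and its exact leading constant, for any diverging number of IMC. It also shows that the advantage of unidirectional topographical maps between SHR modules is reversed at large size, and that bidirectional topographical maps have a lasting advantage between sparse RAN modules.

The models are defined in Sec.~II. Section~III states the two results and then proves them, and Sec.~IV discusses their meaning and scope.

\section{Models and methods}

The modules A and B occupy parallel copies of $\Omega=[0,L]^2$ at distance $a>0$. Their nodes form independent Poisson processes of density $\gamma$, and $N=\gamma L^2$. Edges are directed and weighted by their length, so an IMC with planar displacement $z$ has length $(|z|^2+a^2)^{1/2}$. We let $L\to\infty$ with $\gamma$ and $a$ fixed. The abbreviation w.h.p.\ means with probability tending to one, and $c,C$ denote positive constants independent of $L$.

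\emph{SHR modules:} Each ordered pair of nodes at distance $r$ is connected independently with probability $g(r)$, where $g$ is a fixed nonincreasing function with $g(r)\le Ce^{-cr}$. The rule of Ref.~\cite{CD} is exponential in the rank of the pair, which grows as $Nr^2$, and so corresponds to a Gaussian tail. We assume that the modules percolate: for some $R_0$, the density $\gamma$ exceeds the critical density of the undirected graph with connection function $g\mathbf 1_{[0,R_0]}$. Each module is regarded as the restriction to $\Omega$ of a graph on the whole plane.

\emph{RAN modules:} Each ordered pair of nodes is connected independently with probability $d/N$, where $d>1$ is fixed.

\emph{Maps:} Each node of B independently sends one IMC with probability $\beta$. The target is the nearest node of A for a topographical map, and an independent uniform node of A for a random map. In the bidirectional case the nodes of A do the same. We write $M=\beta N$ for the mean number of IMC per direction.

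\emph{Detour:} A node $u$ is added to B and a node $v$ to A, with $u/L$ and $v/L$ fixed distinct interior points of the unit square. They are wired like the other nodes. Put $\ell=|v-u|=\rho L$ and $\ee=(v-u)/\ell$. Let $\delta$ be the length of the shortest path from $u$ to $v$. The detour is $\Delta=\delta-\ell$.

\emph{Connected pairs:} Instead of penalizing disconnected pairs as in Ref.~\cite{CD}, we condition on an event $\mathcal C$. For SHR modules, $\mathcal C$ says that in the whole-plane modules $u$ reaches infinitely many nodes and $v$ is reached from infinitely many. Its probability is $\theta^2$, where $\theta>0$ is the percolation probability. For RAN modules, ``infinitely many'' is replaced by ``at least $\ln N$'' inside the finite module.

\emph{Module stretch:} In one SHR module, the route length between distant connected nodes is asymptotically $\mu$ times their distance. Step 3 below shows that $\mu$ exists and exceeds one. We set
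\begin{equation}
I=\int_0^{2\pi}\frac{d\phi}{(\mu-\cos\phi)^2}=\frac{2\pi\mu}{(\mu^2-1)^{3/2}} .
\end{equation}

\emph{Excess:} Paths are self-avoiding. A path $P$ from $y$ to $x$ of planar length $|P|$ has excess $\ex(P)=|P|-\ee\cdot(x-y)$, which is a sum of nonnegative contributions from its edges. A \emph{leg} is a path inside one module, and $\xi(y,x)$ is the least excess of a leg from $y$ to $x$ in the whole-plane module. The nodes $u$ and $v$ are not used in legs unless they are endpoints.

Expected sums over nodes are computed with the Mecke formula \cite{LP}. Steps 7 and 8 adapt the exponential tilting and block arguments developed for branching random walks by Kingman and Biggins \cite{Kingman,Biggins}.

\section{Results}

\textbf{Result 1 (SHR modules).} \emph{Let $\beta\in(0,1]$ depend arbitrarily on $L$, and condition on $\mathcal C$.}

\emph{(a) For topographical maps of either directionality, $\Delta\ge c_0\ell$ w.h.p., where $c_0>0$ depends only on $\gamma$ and $g$.}

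\emph{(b) For unidirectional random maps with $M\to\infty$, and every $t>0$,}
\begin{equation}
\Pr\big(\Delta>tLM^{-1/4}\big)\to\exp\big(-\theta^2I^2t^4/24\big).
\label{weibull}
\end{equation}

\emph{(c) For bidirectional random maps with $M\to\infty$, $\Delta/\Delta_*\to1$ in probability, where}
\begin{equation}
\Delta_*=\frac38\left[\frac{9(\mu^2-1)}{40\rho}\right]^{3/5}
\frac{L\,(\ln M)^{8/5}}{\big(\sqrt2\,\pi^2\mu\theta^2M\big)^{2/5}} .
\label{main}
\end{equation}
\emph{The number $K$ of IMC on the shortest path satisfies $K/\ln M\to3/20$ in probability.}

At fixed $\beta$, the three detours are thus of order at least $L$, of order $L^{1/2}$, and of order $L^{1/5}(\ln L)^{8/5}$. The random map does not need more wire to win. Its total length is $O(ML)$, while a complete topographical map has length at least $(1-o(1))aN$. For $1\ll M\ll L$, a one-way random map therefore gives shorter paths than a complete two-way topographical map, with a vanishing fraction of the inter-modular wire.

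For RAN modules, let $\omega(\Lambda)$ be the largest eigenvalue of the integral operator with kernel $e^{-\Lambda|x-y|}$ on the unit square. It decreases continuously and strictly from $1$ to $0$ on $[0,\infty)$. For $d>1$ define $\Lambda_d$ by $d\,\omega(\Lambda_d)=1$, so that $\Lambda_d$ increases strictly with $d$.

\textbf{Result 2 (RAN modules).} \emph{Fix $\beta\in(0,1]$, take bidirectional maps and condition on $\mathcal C$. Then w.h.p.}
\begin{equation}
\delta_{\rm top}\le(1+o(1))\frac{L\ln N}{\Lambda_{d+d\beta}},\qquad
\delta_{\rm ran}\ge(1-o(1))\frac{L\ln N}{\Lambda_{d+\beta}} .
\end{equation}
\emph{Since $d+d\beta>d+\beta$, the topographical map is better by a constant factor.}

Steps 1--8 prove Result 1, and Step 9 proves Result 2.

\medskip
\emph{Step 1. Short edges cannot stay aligned:} Put $\hat g(r)=g(r)+e^{-\gamma(r-1)/12}$, where the second term is needed only in Step 2. Choose $b>0$ with $\int\hat g(|z|)e^{b|z|}dz<\infty$. By dominated convergence there is $\sigma>0$ such that
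\begin{equation}
\gamma\int_{\mathbb R^2}\hat g(|z|)\,e^{b|z|-\sigma(|z|-\ee\cdot z)}\,dz\le\tfrac12 .
\label{half}
\end{equation}
Summing over the number of edges, the legs that start at an added node satisfy
\begin{equation}
\E\sum_Pe^{b|P|-\sigma\ex(P)}\le\sum_{j\ge0}2^{-j}=2 .
\label{paths}
\end{equation}
The same holds for legs that end at an added node, and for the undirected graph.

Let $\kappa=(\sigma+1)/b$. By Eq.~(\ref{paths}), the expected number of these legs with $\ex(P)\le r$ and $|P|>\kappa r$ is at most $2e^{-r}$. Also, by a union bound, w.h.p.\ $b|P|-\sigma\ex(P)\le3\ln L$ for every leg that starts in $\Omega$ or ends at $v$. For all those legs,
\begin{equation}
\ex(P)\le r\ \text{ and }\ r\ge3\ln L\quad\Longrightarrow\quad|P|\le\kappa r .
\label{local}
\end{equation}

\medskip
\emph{Step 2. Proof of part (a):} Consider a prospective path $P$ from $u$ that avoids $v$, with the position and module of each node prescribed. A topographical edge of planar length $r_i$ requires that the open disc of radius $r_i$ about its origin contain no node of the other module in $\Omega$. This disc meets $\Omega$ in area at least $r_i^2/2$, as one sees by shrinking $\Omega$ about the center of the disc by the factor $r_i/(\sqrt2L)$.

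Call a topographical edge long if $r_i\ge1$. Let $U$ be the length of the union of the projections of the long edges on the axis $\ee$. The path advances by $|P|-\ex(P)$ along this axis, and its other edges cover at most $|P|-\sum_{\rm long}r_i$. Hence $U\ge\sum_{\rm long}r_i-\ex(P)$.

By the Vitali covering lemma, some of the discs of the long edges have disjoint projections and radii adding up to at least $U/6$. Their total area in $\Omega$ is at least $U/12$. They are all empty with probability at most
\[
e^{-\gamma U/12}\le e^{\gamma\ex(P)/12}\prod_{\rm IMC}e^{-\gamma(r_i-1)/12}.
\]
Each step of $P$ either stays in its module or changes module, and the two weights add up to $\hat g$. So Eq.~(\ref{half}) gives Eq.~(\ref{paths}) for these paths too, with $\sigma'=\sigma+\gamma/12$ in place of $\sigma$. W.h.p.\ all of them satisfy $b|P|-\sigma'\ex(P)\le\ln L$.

Every edge entering $v$ has length $O(\ln L)$ w.h.p. Deleting the last edge of the shortest path gives $\Delta\ge(b\ell-O(\ln L))/\sigma'$, which proves (a).

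\medskip
\emph{Step 3. The module stretch:} Dijkstra's algorithm from a fixed source tests each unordered pair at most once, when the first of its two nodes is settled. The distances $D(0,\cdot)$ from an added node $0$ therefore have the same joint law with the positions in the directed and undirected modules. This is the weighted form of a well-known equivalence \cite{McD}. In this step the module is undirected, and the argument is a standard renormalization.

We use two published facts. The infinite cluster is unique \cite{MR}. For a nonincreasing connection function of finite range, above the critical density, the largest component in a square of side $S$ has $(\gamma\theta_0+o(1))S^2$ nodes, where $\theta_0>0$ is its percolation probability, and the second largest has $o(S^2)$, both in probability \cite{Penrose}.

Apply the second fact to the edges of length at most $R_0$, and tile the plane with blocks of side $S$. Call a block open if it contains a component of at least $\gamma\theta_0S^2/2$ nodes, while the concentric square of side $3S$ contains only one component that large and at most $10\gamma S^2$ nodes. The large components of adjacent open blocks are joined by paths of length at most $10\gamma S^2R_0$.

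Openness has a bounded range of dependence and probability tending to one as $S\to\infty$. For large $S$ the open blocks thus dominate independent site percolation with parameter close to one \cite{LSS}. By the Peierls argument, with probability at least $1-Ce^{-cj}$ the annulus between radii $j$ and $2j$ contains an open circuit that surrounds the origin and belongs to the infinite open cluster.

Let $p_i$ be the leftmost node of the large component in the block of that cluster nearest to block $(i,0)$, with ties broken lexicographically. If the circuits for $j$ and $5j$ exist, then the blocks of $p_0$ and $p_1$ lie inside the second circuit and are connected to it from inside. Hence $D(p_0,p_1)\le Cj^2$, and so $\E D(p_0,p_1)<\infty$. The subadditive ergodic theorem gives $D(p_0,p_i)/(iS)\to\mu$ almost surely, for a constant $\mu\ge1$.

By Eq.~(\ref{paths}), $b|P|-\sigma\ex(P)$ is almost surely bounded over the legs from any given node. Taking $\ee$ along the first axis gives $b\mu\le\sigma(\mu-1)$. Consequently
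\begin{equation}
\mu>1,\qquad \mu/(\mu-1)<\kappa .
\label{mu}
\end{equation}

Now add nodes at $0$ and $z$, where by isotropy $z$ lies on the first axis. Call an added node \emph{attached} if it has a neighbor in the infinite cluster. Each added node has finitely many neighbors. Each neighbor either lies in a finite cluster or, by uniqueness, is at finite distance $D$ from the point $p_i$ of the block containing the added node. By stationarity these cluster diameters and distances are tight, uniformly in $z$. So, with probability tending to one as $|z|\to\infty$,
\begin{equation}
D(0,z)=(\mu+o(1))|z|\ \text{ if both nodes are attached},\qquad D(0,z)=\infty\ \text{ otherwise}.
\label{shape}
\end{equation}

\medskip
\emph{Step 4. Nodes reachable with a given excess:} Let $F(y,r)$ count the nodes, including $y$, reached from $y$ by a leg of excess at most $r$ and length at most $\kappa r$. It depends only on the module within distance $\kappa r$ of $y$. When Eq.~(\ref{local}) applies, it equals $\#\{x:\xi(y,x)\le r\}$. We claim that, as $r\to\infty$,
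\begin{equation}
F(0,r)/r^2\to\tfrac12\gamma\theta I\,\mathbf 1\{0\text{ reaches infinitely many nodes}\}\quad\text{in }L^1 .
\label{count}
\end{equation}

By Step 3 we may use the undirected module. The convex set $E_r=\{z:\mu|z|-\ee\cdot z\le r\}$ has area $Ir^2/2$. Let $G$ count the nodes of the infinite cluster in $E_r$ if $0$ is attached, and let $G=0$ otherwise. The ergodic theorem gives Eq.~(\ref{count}) for $G$.

By the Mecke formula, $\E|F-G|$ is at most $1$ plus $\gamma$ times the integral over $|z|\le\kappa r$ of the probability that a node at $z$ is counted by just one of $F$ and $G$. Put $z=rz'$. By Eqs.~(\ref{mu}) and (\ref{shape}), this probability tends to zero for every $z'\ne0$ off the boundary of $E_1$. Dominated convergence gives $\E|F-G|=o(r^2)$, which proves the claim. Reversing all edges and $\ee$ gives the same statement for legs that end at $v$.

\medskip
\emph{Step 5. Proof of part (b):} A path now consists of a leg from $u$ to some $x$, an IMC from $x$ to some $y$, and a leg from $y$ to $v$. Put $r=tLM^{-1/4}$, so that $cL^{1/2}\le r=o(L)$. By Eq.~(\ref{count}) and monotone Riemann sums, on $\mathcal C$ the number of pairs $(x,y)$ with $\xi(u,x)+\xi(y,v)\le r$ is w.h.p.
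\[
(1+o(1))(\gamma\theta I)^2\iint_{r_1,r_2\ge0,\ r_1+r_2\le r}r_1r_2\,dr_1dr_2=(1+o(1))(\gamma\theta I)^2r^4/24 .
\]
Given the modules, each pair is an IMC with probability $(1+o(1))\beta/N$. Different origins $x$ succeed independently, each with probability $O(r^2/L^2)=o(1)$, and these probabilities sum to $\theta^2I^2t^4/24+o(1)$. The probability of no success therefore tends to the right side of Eq.~(\ref{weibull}).

If there is no success, then $\Delta>r$. If there is one, then by Eq.~(\ref{local}) its two legs stay within $\kappa r$ of $u$ and $v$, hence in $\Omega$. Its IMC adds at most $O(r^2/\ell)+a=o(r)$ to the detour, so $\Delta\le(1+o(1))r$. Continuity of the limit in $t$ proves (b).

\medskip
\emph{Step 6. Scales and spatial averages:} For part (c), put $n=\ln M$ and define $\lambda$ and $s$ by
\begin{equation}
\lambda=\frac{9n}{40\ell},\qquad s^{5/2}\lambda^{3/2}=\frac{\pi\theta^2IM}{\sqrt2\,L^4}.
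\label{scales}
\end{equation}
Then $\Delta_*=3n/(8s)$. Put also $R=\kappa n/s$ and $W=LM^{-3/10}$. Up to powers of $n$, the lengths $1/s$ and $R$ are of order $LM^{-2/5}$, the length $(s\lambda)^{-1/2}$ is of order $LM^{-1/5}$, and $1/\lambda$ is of order $L$. Since $M\le N$,
\[
cL^{1/5}\le1/s\ll R\ll W\ll(s\lambda)^{-1/2}\ll1/\lambda\ll L .
\]
By Poisson tail bounds, w.h.p.\ every disc of radius $r\ge c/s$ centered in $\Omega$ contains $O(r^2)$ nodes.

Tile the plane with cells of side $W$. Let $\psi(y)\in[0,1]$ be a translation-invariant function of the module within distance $R$ of the node $y$. Then w.h.p.\ every cell $Q$ meeting $\Omega$ satisfies
\begin{equation}
\Big|\sum_{y\in Q}\psi(y)-\gamma W^2\,\E\psi(0)\Big|\le W^2M^{-1/20}.
\label{average}
\end{equation}
To see this, divide $Q$ into $M^{1/5-o(1)}$ equal squares of side between $3R$ and $4R$. They fall into four classes, in each of which the sums over the squares are independent. Cap each sum at twice the expected number of nodes in its square. Since $R\ge cL^{1/5}$, w.h.p.\ no cap is reached in any cell, and each mean changes by $o(1)$. Hoeffding's inequality bounds the failure probability for the capped sums in one cell by $\exp(-M^{1/10-o(1)})$. There are only $O(M^{3/5})$ cells.

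In Steps 7 and 8 we fix modules that have these typical properties. The remaining randomness is that of the IMC.

\medskip
\emph{Step 7. Lower bound and number of IMC in part (c):} Fix $\alpha>0$. Give a node $y$ and an IMC displacement $z$ the weights
\[
w(y)=\sum_xe^{-\alpha s\xi(y,x)},\qquad f(z)=e^{-\alpha s(|z|-\ee\cdot z)-\lambda|z|},
\]
where $x$ runs over the nodes counted by $F(y,n/s)$. By Step 1, $\E\#\{x:\xi(0,x)\le r\}\le\E F(0,r)+2e^{-r}\le C(1+r^2)$. Equation (\ref{count}) and dominated convergence then give
\[
\E w(0)\le\int_0^\infty e^{-t}\,\E\#\{x:\xi(0,x)\le t/(\alpha s)\}\,dt=(1+o(1))\frac{\gamma\theta^2I}{(\alpha s)^2}.
\]
W.h.p.\ $w\le CR^2$ in all cells meeting $\Omega$. Applying Eq.~(\ref{average}) to $\min\{1,w/(CR^2)\}$ gives, in each of these cells,
\begin{equation}
\sum_{y\in Q}w(y)\le(1+o(1))W^2\gamma^2\theta^2I/(\alpha s)^2 .
\label{cell}
\end{equation}

Integration in polar coordinates gives
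\[
\int f=\frac{2\pi(\alpha s+\lambda)}{(2\alpha s\lambda+\lambda^2)^{3/2}}=(1+o(1))\frac{\pi}{\sqrt2}(\alpha s)^{-1/2}\lambda^{-3/2}.
\]
Let $f^*(z)$ be the supremum of $f$ within distance $2W$ of $z$. The set $\{f\ge e^{-t}\}$ is an ellipse of perimeter $O(t/\lambda)$, so its $2W$-neighborhood has additional area $O(Wt/\lambda+W^2)$. Integrating against $e^{-t}dt$ shows that $\int f^*=(1+o(1))\int f$. Moreover $\sum_QW^2\sup_{y\in Q}f(y-x)\le\int f^*$ for every $x$. Combining this with Eqs.~(\ref{scales}) and (\ref{cell}) and with $\beta\gamma^2/N=M/L^4$, we obtain, uniformly in $x$,
\begin{equation}
\frac\beta N\sum_yf(y-x)w(y)\le\alpha^{-5/2}+o(1),
\label{transfer}
\end{equation}
where $y$ runs over the Poisson nodes of either module in $\Omega$.

Fix $0<\chi\le2$. Let $Z_k$ count the sequences of $k$ IMC that occur on some path from $u$ to $v$ of excess at most $\chi\Delta_*$. Each leg of such a path has excess below $n/s$. The product of $e^{-\alpha s\xi}$ over its legs and of $f$ over its IMC is at least $\exp[-\alpha s\chi\Delta_*-\lambda(\ell+\chi\Delta_*)]$.

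The IMC of a path have distinct origins, so a prescribed sequence is present with probability $[(1+o(1))\beta/N]^k$. Bound the factor $f$ of the last IMC by one. The first and last legs then contribute $O(R^2)$ each. Each of the other $k-1$ IMC, together with the leg that follows it, is summed by Eq.~(\ref{transfer}). Since $\beta R^4/N=M^{-3/5+o(1)}$, $\lambda\ell=9n/40$ and $\lambda\Delta_*=o(1)$, we find
\begin{equation}
\E Z_k\le\exp\Big[\frac{3n}8\big(\alpha\chi-1+o(1)\big)\Big]\big(\alpha^{-5/2}+o(1)\big)^{k-1},
\label{first}
\end{equation}
with errors uniform in $k$. If $\chi<1$, take $1<\alpha<1/\chi$. Then $\sum_k\E Z_k\to0$, so $\Delta\ge\chi\Delta_*$ w.h.p.

Next fix any $\alpha\ne1$. Sum Eq.~(\ref{first}) over $k\ge3\alpha n/20$ if $\alpha>1$, or over $k\le3\alpha n/20$ if $\alpha<1$. In both cases the sum is at most
\[
\exp\Big[\frac{3n}8\big(\alpha\chi-1-\alpha\ln\alpha+o(1)\big)\Big].
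\]
Because $\alpha-1-\alpha\ln\alpha<0$, this tends to zero for some $\chi>1$. Thus $K/n\to3/20$ follows once the upper bound on $\Delta$ is proved.

\medskip
\emph{Step 8. Upper bound in part (c):} Fix a small $\epsilon>0$. In this step, replace $\lambda$ by $(1+4\epsilon)\lambda$ and $s$ by $(1+4\epsilon)^{-3/5}s$. The second relation of Eq.~(\ref{scales}) is preserved. We grow a tree of paths from $u$ and then join it to $v$.

\emph{Hops.} A hop from $y$ with coordinates $(r,t,h)\in H=(0,\infty)^2\times\mathbb R$ consists of a shortest leg to a node $x$ with $\xi(y,x)=r/s$, followed by an IMC from $x$ with displacement $t/\lambda$ along $\ee$ and $h/\sqrt{s\lambda}$ across $\ee$. Uniformly on compact subsets of $H$, the leg has length $O(1/s)$, and the hop adds $(\zeta+o(1))/s$ to the detour, where $\zeta=r+h^2/(2t)$. The $o(1)$ includes the effect of $a$. Define the measure
\[
d\nu=(\sqrt2/\pi)\,r\,dr\,dt\,dh .
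\]

\emph{One generation.} Fix a small $\eta>0$ and finitely many disjoint half-open cubes $\tau$ with closures in $H$. Let $r_{\max}$ be their largest $r$-coordinate. The \emph{sources} of $y$ are the nodes counted by $F(y,r_{\max}/s)$. They lie within $R_1=\kappa r_{\max}/s$ of $y$. Call $y$ \emph{good} if, for the $r$-side $(r_1,r_2]$ of every cube,
\[
F(y,r_2/s)-F(y,r_1/s)\ge(1-\eta)\gamma\theta I(r_2^2-r_1^2)/(2s^2).
\]
By Eqs.~(\ref{count}) and (\ref{average}), good nodes have density $(1+o(1))\gamma\theta$ in every cell.

We keep a list of \emph{accepted} good nodes at mutual distances greater than $2R_1$. Their sets of sources are disjoint, so no IMC is revealed twice. Suppose that the list has $o((s/\lambda)^{3/2})$ members, all within $o(L)$ of the segment $uv$. Both conditions are checked below. Then all legs and target regions under consideration lie in $\Omega$. Only $o(s^{-1/2}\lambda^{-3/2})$ nodes are \emph{blocked}, meaning within $2R_1$ of an accepted node.

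The target rectangle of a cube with sides $\Delta t$ and $\Delta h$ has both sides much larger than $W$. So, given all that has been revealed, a new source sends its IMC to a good unblocked node of that rectangle with probability
\[
(1+o(1))(\beta/N)\,\gamma\theta\,\Delta t\,\Delta h\,s^{-1/2}\lambda^{-3/2}.
\]
By Eq.~(\ref{scales}), this probability times the number of sources of a good node in the corresponding $r$-interval is at least $(1-\eta-o(1))\nu(\tau)$.

Take $q\ge cn$ accepted nodes with unrevealed sources, and reveal these sources one by one. Accept a target if it is good and unblocked and its hop lies in a cube $\tau$, up to a quota of $\lfloor(1-3\eta)q\nu(\tau)\rfloor$ for each cube. By binomial domination and the Chernoff bound, all quotas are filled with probability at least $1-Ce^{-cn}$.

\emph{Blocks of generations.} The measure $e^{-\zeta-t}d\nu$ has total mass one. Under it, $r$ and $t$ are independent Gamma variables of shapes $2$ and $3/2$, and $h$ is centered Gaussian with variance $t$. The means of $\zeta,t,h$ are therefore $5/2,\,3/2,\,0$.

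Let $G_m\subset H^m$ be the open set of sequences whose three averages differ from these means by less than $\epsilon$. For large $m$ it has probability at least $1/2$, by the law of large numbers. Hence $\nu^{\otimes m}(G_m)\ge\frac12e^{(4-2\epsilon)m}$. Fix $m$ so large that this exceeds $4\Gamma$, where $\Gamma=e^{(4-3\epsilon)m}$.

On a fine enough grid, finitely many products $\tau_1\times\dots\times\tau_m$ of cubes have closures in $G_m$ and total measure above $3\Gamma$. Use these cubes in the procedure above, with $(1-3\eta)^m\ge1/2$. Apply it for $m$ generations, separately to each class of nodes with the same history of cubes. From $q\ge n$ nodes we obtain at least $\lceil\Gamma q\rceil$ descendants whose $m$ hops form a sequence in $G_m$, and we continue with exactly that many. One such block accepts $O(q)$ nodes and fails with probability at most $Ce^{-cn}$.

\emph{Growth.} On $\mathcal C$, Eq.~(\ref{count}) gives at least $c(n/s)^2$ nodes $x$ with $\xi(u,x)\le\epsilon n/s$. Each sends an IMC with $t,h\in[1,2]$ to a good unblocked node with probability at least $cs^2$. So w.h.p.\ we can accept $\lceil n\rceil$ initial nodes. All later sources are at distance at least $c/\lambda$ from $u$, and thus differ from these first ones.

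Repeat the block until the population first exceeds
\[
q_*=(s/\lambda)^{3/2}/n=M^{3/5+o(1)} .
\]
The $O(n)$ blocks all succeed w.h.p. The populations grow geometrically, so only $O(q_*)$ nodes are ever accepted, as required. If the final population lies in A, add one generation, which changes its size by a constant factor and brings it to B.

Each final node has been reached in $j=(3/5+o(1))n/(4-3\epsilon)$ hops. Its advance along $\ee$ lies between the two values
\[
\frac{(3/2\pm\epsilon+o(1))j}{\lambda}=\frac{1\pm2\epsilon/3+o(1)}{(1-3\epsilon/4)(1+4\epsilon)}\,\ell ,
\]
hence in $[(1-5\epsilon)\ell,(1-\epsilon)\ell]$. The transverse offset never exceeds $\epsilon n/\sqrt{s\lambda}=o(L)$. In particular the tree stays within $o(L)$ of the segment $uv$, as required. The detour accumulated is at most $[\epsilon n+(5/2+\epsilon+o(1))j]/s=(1+O(\epsilon))\Delta_*$.

\emph{Last connection.} The final nodes have at least $cq_*/s^2$ unrevealed sources. On $\mathcal C$, at least $c(n/s)^2$ nodes $y$ satisfy $\xi(y,v)\le\epsilon n/s$. The expected number of IMC from the first set to the second is at least $c(\beta/N)q_*n^2s^{-4}$, which is of order $n$ by Eq.~(\ref{scales}). The sources act independently, so w.h.p.\ such an IMC exists.

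This IMC advances by at least $\epsilon\ell/2$ and has transverse extent at most $2\epsilon n/\sqrt{s\lambda}$. Its excess is therefore at most $4\epsilon n^2/(s\lambda\ell)=O(\epsilon)\Delta_*$. The two adjoining legs also cost $O(\epsilon)\Delta_*$. Thus $\Delta\le(1+O(\epsilon))\Delta_*$ w.h.p., with an absolute implied constant. Since $\epsilon$ is arbitrary, Result 1 is proved. $\square$

\medskip
\emph{Step 9. Proof of Result 2:} Consider first the random map. Condition on the module sizes, which are $(1+o(1))N$, and fix $\Lambda>\Lambda_{d+\beta}$. At each step a path has on average at most $d+\beta+o(1)$ continuations, with uniform endpoints. Its last edge hits $v$ with probability $O(1/N)$. The leading eigenfunction of the kernel is continuous and strictly positive. Summing over the paths from $u$ to $v$ therefore gives
\[
\E\sum_Pe^{-\Lambda|P|/L}\le\frac CN\sum_{j\ge0}\big[(d+\beta+o(1))\,\omega(\Lambda)\big]^j=O(1/N).
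\]
By Markov's inequality, $\delta\ge(1-o(1))L\ln N/\Lambda$ w.h.p. This gives the bound on $\delta_{\rm ran}$.

For the topographical map, fix $0<\Lambda<\Lambda_{d+d\beta}$. Divide $\Omega$ into $J^2$ equal squares, and let $Ll_{ij}$ be the largest distance between points of squares $i$ and $j$. For large $J$ and some $d'<d+d\beta$, the positive matrix $T_{ij}=d'J^{-2}e^{-\Lambda l_{ij}}$ has leading eigenvalue above one. So $(T^m)_{ii}$ grows exponentially in $m$. The closed walks of $m$ steps from $i$ have at most $(m+1)^{J^4}$ different total lengths. Hence for each $i$ there are $m$ and $l>0$ such that
\begin{equation}
(d'/J^2)^m\,\#\{\text{closed walks from $i$ with $m$ steps and length }l\}\ge2e^{\Lambda l}.
\label{walks}
\end{equation}

Reveal the positions and the map. W.h.p.\ all IMC have length $O(\sqrt{\ln N})$, and each node is the target of $O(\ln N)$ of them. Also, each square contains $(1+o(1))N/J^2$ nodes of each module, of which a fraction $\beta+o(1)$ have a target in the same square.

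Explore B forward from $u$ and A backward from $v$, generation by generation. These explorations couple with Galton--Watson processes of Poisson mean $d$ while their size is $o(\sqrt N)$. On $\mathcal C$, w.h.p.\ each reaches a generation of at least $\ln^3N$ nodes within $O(\ln\ln N)$ steps, having met $O(\ln^4N)$ nodes. Declare all these nodes used. Call a node blocked if it or its topographical target is used. As long as $O(N/\ln^2N)$ nodes are used, only $o(N)$ are blocked.

Take $q$ nodes reached from $u$ whose outgoing intra-modular edges are untested, and test their edges to unblocked nodes one at a time. A successful test gains its endpoint, and also the target of that endpoint if there is one in the same square. Gained nodes become used. Each of the $q$ nodes thus gains $(d+d\beta-o(1))/J^2$ nodes per square on average. By binomial domination we can collect exactly $\lfloor qd'/J^2\rfloor$ new nodes in every square, with failure probability at most $Ce^{-cq}$.

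Start from a square $i$ that contains at least $J^{-2}\ln^3N$ nodes of the last generation from $u$. Apply this procedure along the walks of Eq.~(\ref{walks}), separately for each history of squares. Every $m$ steps turn $q$ nodes of square $i$ into $\lceil e^{\Lambda l}q\rceil$ new ones, using $O(q)$ nodes and adding at most $(l+o(1))L$ to the path length. The population therefore reaches order $N/\ln^2N$ within length $(1+o(1))L\ln N/\Lambda$.

If most of these nodes lie in B, one further step produces order $N/\ln^2N$ nodes in A, as topographical targets. The edges from our nodes in A to the last generation explored from $v$ are untested, and their expected number is at least $c\ln N$. So w.h.p.\ one is present. This edge and the two initial explorations add $O(L\ln\ln N)$ to the length. Letting $\Lambda$ increase to $\Lambda_{d+d\beta}$ completes the proof. $\square$

\section{Conclusions}

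Between large short-range modules, a random map gives shorter paths than a topographical one for both directionalities. A path made of short edges loses a fixed fraction of its length to misalignment, and topographical connections, being short themselves, cannot remove this loss. A diverging number of long random connections does remove it. Feedback reduces the remaining relative detour from order $M^{-1/4}$ to order $M^{-2/5}(\ln M)^{8/5}$, because it allows many nearly collinear connections to be chained. The local wiring enters these laws only through $\theta$ and $\mu$. The exponents and the coefficient $3/20$ do not depend on it at all.

Between sparse random modules coupled both ways, the order is reversed. Long edges are already available there, and a topographical connection gives access to further ones at almost no cost in length. For bidirectional coupling, the better map thus depends on the architecture of the modules. Within the short-range model, topography has to be explained by benefits other than path length between distant cells, such as the preservation of adjacency.

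These results concern connected pairs in the limit of large modules with bounded mean degree. They do not contradict the finite-size averages of Ref.~\cite{CD}, and they do not locate the size at which the unidirectional SHR comparison changes sign. Unidirectional maps between RAN modules have not been treated here. Neither have the preferential-attachment and long-range architectures, for which the simulations showed little dependence on the map.

\begin{thebibliography}{99}
\bibitem{CK} D. B. Chklovskii and A. A. Koulakov, Annu. Rev. Neurosci. \textbf{27}, 369 (2004).
\bibitem{KH} M. Kaiser and C. C. Hilgetag, PLoS Comput. Biol. \textbf{2}, e95 (2006).
\bibitem{CD} L. da F. Costa and L. Diambra, \emph{Topographical maps as complex networks}, arXiv:cond-mat/0306530.
\bibitem{Aldous} D. J. Aldous, \emph{The shape theorem for route-lengths in connected spatial networks on random points}, arXiv:0911.5301.
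\bibitem{Hirsch} C. Hirsch, D. Neuh\"auser, C. Gloaguen, and V. Schmidt, Adv. Appl. Probab. \textbf{47}, 328 (2015).
\bibitem{KBD} A. P. Kartun-Giles, M. Barthelemy, and C. P. Dettmann, \emph{The shape of shortest paths in random spatial networks}, arXiv:1906.04314.
\bibitem{FP} A. Frieze and W. Pegden, \emph{Traveling in randomly embedded random graphs}, arXiv:1411.6596.
\bibitem{BHH} S. Bhamidi, R. van der Hofstad, and G. Hooghiemstra, \emph{Universality for first passage percolation on sparse random graphs}, arXiv:1210.6839.
\bibitem{WS} D. J. Watts and S. H. Strogatz, Nature \textbf{393}, 440 (1998).
\bibitem{BR} A. D. Barbour and G. Reinert, Random Struct. Algorithms \textbf{19}, 54 (2001).
\bibitem{HM} Y. Hayashi and J. Matsukubo, \emph{Improvement of the robustness on geographical networks by adding shortcuts}, arXiv:physics/0612065.
\bibitem{MB} R. G. Morris and M. Barthelemy, Phys. Rev. Lett. \textbf{109}, 128703 (2012).
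\bibitem{AK} D. J. Aldous and W. S. Kendall, Adv. Appl. Probab. \textbf{40}, 1 (2008).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2018).
\bibitem{Kingman} J. F. C. Kingman, Ann. Probab. \textbf{3}, 790 (1975).
\bibitem{Biggins} J. D. Biggins, J. Appl. Probab. \textbf{14}, 630 (1977).
\bibitem{McD} C. McDiarmid, Math. Programming Stud. \textbf{13}, 17 (1980).
\bibitem{MR} R. Meester and R. Roy, \emph{Continuum Percolation} (Cambridge University Press, 1996), Chap.~6.
\bibitem{Penrose} M. D. Penrose, \emph{Giant component of the soft random geometric graph}, arXiv:2204.10219, Theorem 1.2.
\bibitem{LSS} T. M. Liggett, R. H. Schonmann, and A. M. Stacey, Ann. Probab. \textbf{25}, 71 (1997).
\end{thebibliography}

\end{document}
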